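# Unimodular Lawrence Ideals Are Resolved by Their Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract:** *The convex hulls of the fibers of a unimodular Lawrence ideal form a cell complex on which monomials act by translation. Its ordinary chain complex is the minimal free resolution of the ideal. This gives a short, self-contained proof of the theorem of Bayer, Popescu and Sturmfels, and short proofs of their results on hull complexes and initial ideals are also given.*

## 1 Introduction

Let $k$ be a field and $L\subset\mathbb Z^n$ a lattice of rank $r$. The *Lawrence ideal* of $L$ is

$$J_L=\langle\,\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}-\mathbf x^{\mathbf b}\mathbf y^{\mathbf a}\mid \mathbf a-\mathbf b\in L\,\rangle\ \subset\ S=k[x_1,\dots,x_n,y_1,\dots,y_n].$$

We assume throughout that $L$ is *unimodular*: $L=B\mathbb Z^r$ for an integer $n\times r$-matrix $B$ whose maximal minors are $0$ or $\pm1$. For instance, $L=\ker(1\ 1\ \cdots\ 1)$ gives the $2\times2$-minors of a generic $2\times n$-matrix.

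The hyperplanes $u_i=j$, for $j\in\mathbb Z$, cut the real span $\mathbb RL$ into a complex of polytopes $\mathcal H_L$. Its vertex set is $L$, by Lemma 2.1 below. Put $m_{\mathbf u}=\mathbf x^{\mathbf u}\mathbf y^{-\mathbf u}$ for $\mathbf u\in L$, and let $M_L$ be the $S$-module generated by these Laurent monomials. The *label* $m_F$ of a face $F$ is the least common multiple of the $m_{\mathbf u}$ over its vertices. Orient the faces $L$-invariantly, and let $\mathbf F_{\mathcal H_L}$ be the free $S$-module on the nonempty faces, with

$$\partial F=\sum_{G\text{ facet of }F}\epsilon(F,G)\,\frac{m_F}{m_G}\,G. \tag{1.1}$$

Here $\epsilon(F,G)=\pm1$ is the incidence sign. Identifying each basis element $F$ with its $L$-translates gives $\mathbf F_{\mathcal H_L/L}$, which is graded by $\mathbb Z^{2n}/\Lambda$, where $\Lambda=\{(\mathbf u,-\mathbf u)\mid\mathbf u\in L\}$. The following is the main result of Bayer, Popescu and Sturmfels [BPS, Theorems 3.1 and 3.5, Corollaries 3.2 and 3.6].

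**Theorem 1.1** *Let $L$ be unimodular. Over every field $k$:*

(a) *$\mathbf F_{\mathcal H_L/L}$ is the minimal $\mathbb Z^{2n}/\Lambda$-graded free resolution of $S/J_L$.*

(b) *$\mathbf F_{\mathcal H_L}$ is the minimal $\mathbb Z^{2n}$-graded free resolution of $M_L$.*

(c) *In these gradings all Betti numbers of both modules are $0$ or $1$.*

The proof in [BPS] expresses the labels by rounding, and obtains (b) from the exactness criterion of Bayer and Sturmfels [BS, Proposition 1.2]. It then descends to (a) through an equivalence of categories for graded modules over the group algebra $S[L]$, from [BS, §3]. Berkesch, Cranton Heller, Smith and Yang [BCSY] extend this route to normalizations of all toric rings, recovering the resolutions of Hanlon, Hicks and Lazarev [HHL]. The argument closest to ours is that of Borisov and Han [BH, §2], who prove exactness for general lattices without the group algebra. They lift each degree, match the monomial basis in that degree with cells in the universal cover of a torus, and verify that the matching respects the differentials.

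These proofs begin with a complex having monomial coefficients and must then recognize its graded pieces. We begin with a space $Y$, the disjoint union of the subdivided convex hulls of the fibers of $J_L$, and take its ordinary cellular chains $C(Y)$ over $k$.

**Theorem 1.2** *With monomials acting by translation, $C(Y)$ is the minimal free resolution of $S/J_L$.*

The proof has three steps: a cell can be divided by the greatest common divisor of its vertices, the components of $Y$ are convex, and a cell that cannot be divided is a whole component. It needs no labels, rounding formulas, exactness criterion, infinitely generated module or passage to a quotient. Formula (1.1) is read off afterwards as the boundary of a cell. The only outside fact used is that a polyhedral subdivision of a convex polytope has the cellular homology of a point.

Two ingredients are not new. Convexity is also the reason for exactness in [BPS], [BCSY] and [BH]. Indexing syzygies by relatively prime subsets of a fiber goes back to the Scarf and Taylor complexes of lattice ideals in [PS] and [BS, §3]. The simplification comes from putting the $S$-module structure directly on the chains of the subdivided fibers.

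Section 2 constructs $Y$. Section 3 proves both theorems and identifies $\mathcal H_L$ with the hull complex. Section 4 obtains the resolutions of all initial ideals of $J_L$ from the same space.

## 2 Unimodularity and the space of fibers

A *box* is a product of intervals of the form $[j,j]$ or $[j,j+1]$ with $j\in\mathbb Z$. Every affine subspace $V\subset\mathbb R^N$ is a polyhedral complex whose *cells* are its nonempty intersections with boxes. For $V=\mathbb RL$ this complex is $\mathcal H_L$. By a *vertex* we always mean a $0$-cell. Unimodularity enters only through the following standard fact; compare [BPS, Proposition 2.2].

**Lemma 2.1** *The vertices of $\mathcal H_L$ are the points of $L$.*

**Proof.** A point of $L$ is itself a box, hence a vertex. Conversely, let $B\xi$ be a vertex. The rows of $B$ in which $B\xi$ has an integer entry have rank $r$, since otherwise $B\xi$ could be moved slightly in $\mathbb RL$ without leaving any box that contains it. Some $r$ of these rows therefore have determinant $\pm1$, and $\xi\in\mathbb Z^r$. ∎

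We identify a Laurent monomial $\mathbf x^{\mathbf p}\mathbf y^{\mathbf q}$ with the point $(\mathbf p,\mathbf q)\in\mathbb R^{2n}$. A *fiber* is a congruence class of monomials of $S$ modulo $\Lambda$. If the exponents of two monomials differ by $(\mathbf u,-\mathbf u)$, then the difference of the monomials is their greatest common divisor times $\mathbf x^{\mathbf u_+}\mathbf y^{\mathbf u_-}-\mathbf x^{\mathbf u_-}\mathbf y^{\mathbf u_+}$, where $\mathbf u_\pm$ are the positive and negative parts of $\mathbf u$. Hence

$$J_L=\operatorname{span}_k\{\,w-w'\mid w,w'\text{ lie in the same fiber}\,\}. \tag{2.1}$$

For a Laurent monomial $w=\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}$, set

$$V_w=\{(\mathbf a-\mathbf u,\mathbf b+\mathbf u)\mid \mathbf u\in\mathbb RL\},\qquad P_w=V_w\cap\mathbb R^{2n}_{\ge0}. \tag{2.2}$$

The parametrization by $\mathbf u$ is an isomorphism of cell complexes from $\mathcal H_L$ to $V_w$. By Lemma 2.1, the vertices of $V_w$ are the Laurent monomials congruent to $w$. Thus the parallel spaces $V_w$ and $V_{w'}$ are equal if $w$ and $w'$ are congruent, and disjoint otherwise.

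The convex set $P_w$ is a subcomplex of $V_w$. It is bounded, because each sum $p_i+q_i$ is constant on it. If it is nonempty, then its vertices form a fiber, of which it is the convex hull.

The *space of fibers* $Y$ is the disjoint union of the distinct polytopes $P_w$, with these subdivisions. Orient its cells by means of (2.2), so that translates have the same orientation. Multiplication by a monomial of $S$ is a translation that carries cells of $Y$ to cells of $Y$, and it commutes with the boundary map. So the cellular chain complex $C(Y)$ is a complex of $S$-modules, with $C_0(Y)=S$. It is graded by $\mathbb Z^{2n}/\Lambda$, the graded pieces being the $C(P_w)$.

## 3 From fibers to minimal free resolutions

Write $\gcd(\sigma)$ for the greatest common divisor of the vertices of a cell $\sigma$ of $Y$. Call $\sigma$ *reduced* if $\gcd(\sigma)=1$.

**Proof of Theorem 1.2.** *Freeness.* Every cell $\sigma$ is uniquely a monomial times a reduced cell, the monomial being $\gcd(\sigma)$. So the reduced cells are an $S$-basis of $C(Y)$.

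*Exactness.* The components of $Y$ are convex, so $H_i(Y)=0$ for $i>0$. The boundaries in $C_0(Y)=S$ are spanned by the differences of vertices in a common component. By (2.1) they form $J_L$.

*Minimality.* Let $\sigma\subset P_w$ be reduced, and let $d_i$ be the constant value of $p_i+q_i$ on $P_w$. Both $p_i$ and $q_i$ vanish somewhere on $\sigma$, so both range over all of $[0,d_i]$ on $\sigma$. A box that cuts out $\sigma$ therefore contains $P_w$. Thus

$$\text{a reduced cell is an entire component of }Y. \tag{3.1}$$

In particular, no facet of a cell is reduced, so all entries of the differential lie in $\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle$. ∎

It remains to write this resolution in the notation of the introduction.

**Proof of Theorem 1.1.** Let $[w,F]$ be the image in $V_w$ of a face $F$ of $\mathcal H_L$. Its vertices are the $w/m_{\mathbf u}$, for $\mathbf u$ a vertex of $F$. So it lies in $Y$ exactly when $w/m_F\in S$, and then its gcd is $w/m_F$. Hence the reduced cells are the cells $e_F=[m_F,F]$, and $[w,F]=(w/m_F)\,e_F$. In particular,

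$$\partial e_F=\sum_G\epsilon(F,G)\,[m_F,G]=\sum_G\epsilon(F,G)\,\frac{m_F}{m_G}\,e_G .$$

Translating $F$ by an element of $L$ does not change $e_F$. Conversely, if $e_F=e_{F'}$, then $F'$ is a translate of $F$, by a difference of vertices and hence by an element of $L$. So $F\mapsto e_F$ is an isomorphism $\mathbf F_{\mathcal H_L/L}\cong C(Y)$. This proves (a).

The part of $\mathbf F_{\mathcal H_L}$ of degree $w$ has the $k$-basis $(w/m_F)F$, where $w/m_F\in S$. The same map sends this basis bijectively to the cells $[w,F]$ of $P_w$. The homology in degree $w$ is therefore that of a point if $P_w$ has a vertex, which means $w\in M_L$, and is zero otherwise. So the augmentation $\mathbf u\mapsto m_{\mathbf u}$ makes $\mathbf F_{\mathcal H_L}$ a resolution of $M_L$. By (3.1), each of the two complexes has at most one basis element in any degree. This gives minimality in (b), and (c). ∎

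The Betti numbers can now be described without the arrangement.

**Corollary 3.1** *The minimal $i$-th syzygies of $S/J_L$ correspond to the fibers that consist of squarefree monomials, have gcd $1$, and have an $i$-dimensional convex hull.*

**Proof.** A reduced cell lies in a box and meets every coordinate hyperplane, so it lies in $[0,1]^{2n}$. By (3.1) its vertices form a fiber. Conversely, the convex hull $P_w$ of a squarefree fiber is the single cell $V_w\cap[0,1]^{2n}$. ∎

**Example 3.2** Let $L=\ker(1\ 1\ 1)$. The reduced cells are the point $1$, the three segments $s_{ij}$ from $x_iy_j$ to $x_jy_i$, and the two triangles

$$\operatorname{conv}\{x_1y_2y_3,\ y_1x_2y_3,\ y_1y_2x_3\},\qquad \operatorname{conv}\{y_1x_2x_3,\ x_1y_2x_3,\ x_1x_2y_3\}.$$

Up to sign, the boundaries of the triangles are $y_3s_{12}+y_1s_{23}+y_2s_{31}$ and $x_3s_{12}+x_1s_{23}+x_2s_{31}$. These are the two linear syzygies on the minors of a $2\times3$-matrix.

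We turn to the supplementary statement [BPS, Theorem 3.8]. For $t>1$, take the convex hull of the points $(t^{a_1},\dots,t^{a_n},t^{b_1},\dots,t^{b_n})$ with $\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}\in M_L$. Its bounded faces are those that minimize a linear form with strictly positive coefficients. For large $t$ they form the complex $\operatorname{hull}(M_L)$ of [BS], whose quotient by $L$ supports the *hull resolution* of $S/J_L$.

**Theorem 3.3** *The labeled complexes $\operatorname{hull}(M_L)$ and $\mathcal H_L$ are isomorphic. Hence the hull resolution of $S/J_L$ is the minimal resolution.*

**Proof.** We show that their faces have the same vertex sets. Among the monomials of $M_L$, a positive linear form can be minimized only at generators $m_{\mathbf u}$. There its value is

$$\Phi(\mathbf u)=\sum_i\varphi_i(u_i),\qquad \varphi_i(s)=\alpha_it^s+\beta_it^{-s},\qquad \alpha_i,\beta_i>0.$$

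Extend $\varphi_i$ from $\mathbb Z$ to $\mathbb R$ by linear interpolation. The extension is convex, tends to infinity in both directions, and changes slope at every integer. So the minimizers of $\Phi$ on $\mathbb RL$ form a nonempty convex set $Z$.

Convex functions with constant sum are affine, so on $Z$ each $u_i$ stays between two consecutive integers. Thus $Z$ lies in a face of $\mathcal H_L$. Since $\Phi$ is affine on that face, $Z$ is itself a face. By Lemma 2.1, its vertices are exactly the minimizers of $\Phi$ on $L$.

Conversely, given a face $F$, let $\mathbf c$ be the center of the smallest box containing it. Take $\alpha_i=t^{-c_i}$ and $\beta_i=t^{c_i}$. Then the interpolated $\varphi_i$ is minimal exactly on the $i$-th side of that box, so $Z=F$. ∎

## 4 Leading vertices and initial monomial ideals

Fix a term order $\prec$ on $S$ and extend it to Laurent monomials. Call a face of $\mathcal H_L$ *positive* if its $\prec$-smallest vertex label is $m_{\mathbf 0}=1$. Each $L$-orbit of faces has exactly one positive member.

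The theorem below is [BPS, Theorem 4.4], where it is phrased in terms of cross-sections of the positive faces near $\mathbf 0$. The proof there uses the description of the Gröbner basis by circuits, conformal decomposition in oriented matroids, and a theorem of Björner and Ziegler [BLSWZ, Theorem 4.5.7]; see also [NPS]. We need only the following familiar fact from piecewise linear Morse theory.

**Lemma 4.1** *Let $P$ be a subdivided convex polytope and $\ell$ an affine function that vanishes at no vertex. The subcomplex $P'$ of cells on which $\ell<0$ is empty or has the homology of a point.*

**Proof.** The set $Q=P\cap\{\ell\le0\}$ is convex. Its cells outside $P'$ come in pairs $\sigma^-=\sigma\cap\{\ell\le0\}$ and $\sigma^0=\sigma\cap\{\ell=0\}$, one pair for each cell $\sigma$ on which $\ell$ changes sign. Filter the relative chain complex $C(Q,P')$ by $\dim\sigma$. The graded pieces are direct sums of the exact complexes $k\sigma^-\to k\sigma^0$. So $P'$ has the homology of $Q$. ∎

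**Theorem 4.2** *The minimal free resolution of $S/\operatorname{in}_\prec(J_L)$ has the positive faces as its basis. Its differential is (1.1), restricted to the facets $G$ that contain $\mathbf 0$. In particular, $J_L$ and $\operatorname{in}_\prec(J_L)$ have the same Betti numbers.*

**Proof.** For a cell $\sigma$ of $Y$, let $\partial'\sigma$ be the part of $\partial\sigma$ formed by the facets that contain the $\prec$-largest vertex of $\sigma$. This map is $S$-linear, because $\prec$ is compatible with multiplication. For a monomial $w\in S$, let $P_{\preceq w}$ and $P_{\prec w}$ be the subcomplexes of $P_w$ induced on the vertices $\preceq w$ and $\prec w$. Sorting cells by their largest vertex gives

$$(C(Y),\partial')=\bigoplus_w C(P_{\preceq w},P_{\prec w}).$$

On a single fiber, $\prec$ is induced by a linear function. Indeed, consider the finitely many exponent differences "larger minus smaller". No nonempty sum of them, with repetitions allowed, is zero. So their convex hull misses the origin and can be strictly separated from it.

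Lemma 4.1 therefore applies to both $P_{\preceq w}$ and $P_{\prec w}$. The summand indexed by $w$ is exact unless $w$ is the smallest monomial in its fiber, in which case it is just $kw$. By (2.1), these smallest monomials are precisely the monomials outside $\operatorname{in}_\prec(J_L)$. Thus $(C(Y),\partial')$ is a free resolution of $S/\operatorname{in}_\prec(J_L)$. It is minimal by (3.1).

Finally, index the reduced cells $e_F$ by positive faces $F$. The largest vertex of $e_F$ is then $m_F/m_{\mathbf 0}$. So $\partial'$ retains exactly the facets $G$ that contain $\mathbf 0$, and these are again positive. ∎
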